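# A light charged singlet scalar for the puzzle in $\bar B^0_{(s)}\to D^{(*)+}_{(s)}\{\pi^-,K^-\}$ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rates of $\bar B^0\to D^{(*)+}K^-$ and $\bar B^0_s\to D_s^{(*)+}\pi^-$ lie below their QCD factorization predictions, by an amount corresponding to an amplitude shift of about $-17\%$. A very broad $W'$ can supply $-10\%$, and LHC data have excluded nearly all weakly coupled mediators considered so far. We construct a renormalizable model that supplies the full shift. The mediator is a 100 GeV charged scalar that is a weak singlet and couples to quarks through 3 TeV vectorlike doublets. It has no neutral partner, and its couplings to ordinary quarks are at most 0.1. We calculate the flavor and electroweak constraints, including the leading two-loop kaon amplitudes, and find them satisfied. The estimated LHC rates are below current limits. The model predicts shifts in $\varepsilon_K$ and $K^+\to\pi^+\nu\bar\nu$, and a $c\bar b$ resonance below about 150 GeV.

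## I. Introduction

The decays $\bar B^0\to D^{(*)+}K^-$ and $\bar B_s^0\to D_s^{(*)+}\pi^-$ receive no penguin or annihilation contributions, and QCD factorization (QCDF) predicts them precisely [1,2]. All four measured rates are below the standard model (SM) predictions [3]. Writing $\mathcal A=(1+\delta)\mathcal A_{\rm SM}$, the 2020 data require a common shift $\delta=-0.17\pm0.03$ [3,4]. Table I shows a recent compilation [5].

**Table I.** Ratios $\Gamma(\bar B\to D^{(*)}L)\big/[d\Gamma(\bar B\to D^{(*)}\ell\bar\nu)/dq^2]_{q^2=m_L^2}$ in GeV$^2$. The data, SM values and SM pulls are from Ref. [5]. The other pulls add errors in quadrature and ignore correlations.

| Mode | Data | SM (pull) | Pull for $\delta=-0.10$ | Scenario 1 (pull) |
|---|---|---|---|---|
| $D_s^+\pi^-$ | $0.71\pm0.06$ | $1.06^{+0.04}_{-0.03}$ (5) | 2.3 | 0.73 (0.3) |
| $D_s^{*+}\pi^-$ | $0.52^{+0.18}_{-0.16}$ | $1.05^{+0.04}_{-0.03}$ (3.1) | 1.8 | 0.83 (1.7) |
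| $D^+K^-$ | $0.058\pm0.004$ | $0.082^{+0.002}_{-0.001}$ (5.6) | 2.1 | 0.057 (0.1) |
| $D^{*+}K^-$ | $0.064\pm0.003$ | $0.076^{+0.002}_{-0.001}$ (3.6) | 0.7 | 0.061 (0.9) |
| $D^+K^{*-}$ | $0.136\pm0.023$ | $0.14\pm0.01$ (0.2) | 0.9 | 0.14 (0.2) |

Iguro and Kitahara [4] asked how much of the deficit a valid new physics model can explain. They obtained at most $-10\%$, from a left-handed $W'$ whose width exceeds half its mass, and suggested charged scalars as a further direction. Scalar operators do fit the data [6–8], and their effects on lifetimes are known [9]. Diquark couplings have also been fitted [10].

The obstacle is the LHC. Bordone, Greljo and Marzocca [7] found that dijet searches exclude the weakly coupled single mediators, apart from a possible window for a scalar doublet near the top mass. Top-quark data add further constraints [11]. Araz *et al.* [5] showed that even four additional doublets fail unless QCDF has large power corrections.

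In these collider studies the mediator has renormalizable couplings directly to SM quarks. We drop that assumption and use a charged weak singlet, whose couplings to ordinary quarks arise only after electroweak symmetry breaking. Singlet charged scalars with dimension-five couplings have been studied at colliders [12], and vectorlike quarks are a known way to generate such couplings for neutral scalars [13]. To our knowledge, neither has been applied to this puzzle.

With two couplings, the model reproduces all of Table I within $1.7\sigma$. With a third, it gives the universal $-17\%$ shift sought in Ref. [4].

## II. Framework

We add two scalar operators to the SM effective Lagrangian,

$$
\mathcal L_{\rm NP}=-2\sqrt2G_FV_{cb}\sum_{q=d,s}V_{uq}^*\,\big[C_R\,\bar c_Lb_R+C_L\,\bar c_Rb_L\big]\,(\bar q_Lu_R).\tag{1}
$$

For an outgoing pseudoscalar $P$ of momentum $p$, the quark equations of motion give

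$$
\begin{gathered}
\langle P|\bar q_L\gamma^\mu u_L|0\rangle=\tfrac i2f_Pp^\mu,\qquad
\langle P|\bar q_Lu_R|0\rangle=-\tfrac i2f_P\mu_P,\\
p_\mu\langle D^{(*)}|\bar c_L\gamma^\mu b_L|\bar B\rangle=\langle D^{(*)}|m_b\,\bar c_Lb_R-m_c\,\bar c_Rb_L|\bar B\rangle ,
\end{gathered}\tag{2}
$$

where $\mu_P=m_P^2/(m_u+m_q)$. By parity, the matrix elements of $\bar c_Lb_R$ and $\bar c_Rb_L$ are equal for $D$ and opposite for $D^*$. Dividing by the SM amplitude, whose QCDF coefficient is $a_1=1.07$ [2], we obtain

$$
\delta_{DP}=-\frac{\mu_P}{a_1}\frac{\bar C_R+\bar C_L}{m_b-m_c},\qquad
\delta_{D^*P}=-\frac{\mu_P}{a_1}\frac{\bar C_R-\bar C_L}{m_b+m_c}.\tag{3}
$$

The barred coefficients include leading-logarithmic running from $m_S=100$ GeV to $m_b$ (Appendix A):

$$
\bar C_R=2.07\,C_R(m_S),\qquad \bar C_L=2.00\,C_L(m_S).\tag{4}
$$

At the scale $m_b$ we use $m_b=4.18$, $m_c=0.92$, $\mu_\pi=3.14$ and $\mu_K=2.99$ GeV. We take $|V_{cb}|=0.0411$ and $v=246$ GeV. A scalar current cannot create a $K^*$ or $\rho$, so those modes are unshifted at this order.

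## III. Mediators with neutral partners

By Eq. (3), a deficit in both the $D$ and $D^*$ modes needs $C_R$, and hence the field $c_L$. Let $q_a=(a_L,\,V_{aj}d_{Lj})$ with $a=u,c,t$ be the doublets in the up-quark basis, and $q^j$ those in the down-quark basis.

At dimension six, $C_R$ comes from $\sum_jw_j(\bar q^{\,j}b_R)\,\epsilon\,(\bar q_uu_R)$ and is proportional to $\sum_jV_{cj}w_j$. The same $w_j$ multiplies $(\bar d_{Lj}b_R)(\bar u_Lu_R)$. This leaves two options.

- If $w_s$ or $w_d$ dominates, a charmless amplitude of at least $0.14\,V_{cb}$ appears, in units of the color-allowed amplitude. The SM penguin is only about $0.1\,V_{cb}$.
- If $w_b$ dominates, the product of couplings must be larger by $1/V_{cb}\simeq24$.

The models of Refs. [4,5,7] rely on such large third-generation couplings, which is why the LHC constrains them. A mediator without a neutral partner avoids both options.

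## IV. Charged singlet model

We add a scalar $S^+\sim(1,1,1)$ and, for each $a=u,c,t$, two vectorlike doublets

$$
\Psi_a=(B_a,Y_a)\sim(3,2,-\tfrac56),\qquad \Xi_a=(X_a,T_a)\sim(3,2,\tfrac76).
$$

Lepton number is conserved, so $S$ has no coupling to leptons. The new terms are

$$
\begin{aligned}
-\mathcal L={}&m_S^2|S|^2+\lambda_S|S|^4+\lambda_{HS}|S|^2|H|^2+M\sum_a(\bar\Psi_a\Psi_a+\bar\Xi_a\Xi_a)\\
&+\Big[\sum_a\big(\kappa_1S^+\bar q_a\Psi_{aR}+\kappa_2S^-\bar q_a\Xi_{aR}\big)\\
&\qquad+h_1\bar\Psi_{cL}\tilde Hb_R+h_2\bar\Xi_{uL}Hu_R+h_3\bar\Xi_{tL}Hc_R+{\rm H.c.}\Big],
\end{aligned}\tag{5}
$$

with real couplings in the standard CKM convention.

This texture is protected by approximate symmetries. For $h_3=0$, the up, charm and top numbers are broken only by the down-type Yukawa couplings, if $b_R$ is assigned charm number. A parity under which $S,\Psi,\Xi,u_R,b_R$ are odd is broken only by the $u$ and $b$ Yukawa couplings. For $h_3\ne0$, the field $c_R$ is also odd and carries top number, and the charm Yukawa coupling is a further small breaking.

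After electroweak symmetry breaking, $b_R$, $u_R$ and $c_R$ mix with $B_c$, $T_u$ and $T_t$. The angles satisfy $\tan\theta_i=h_iv/(\sqrt2M)$, and we write $s_i=\sin\theta_i$. Left-handed mixing is suppressed by a light quark mass over $M$. The light quarks then couple to $S$ as

$$
\mathcal L=-S^+J+{\rm H.c.},\qquad J=y_1\,\bar c_Lb_R+y_2V_{uj}\,\bar u_Rd_{Lj}+y_3V_{tj}\,\bar c_Rd_{Lj},\tag{6}
$$

where $y_1=-\kappa_1s_1$ and $y_{2,3}=-\kappa_2s_{2,3}$. Exchange of $S$ gives $\mathcal L=J^\dagger J/m_S^2$, so

$$
C_R(m_S)=-\frac{y_1y_2}{2\sqrt2G_FV_{cb}m_S^2},\qquad C_L(m_S)=\frac{y_3V_{tb}}{y_1}\,C_R(m_S).\tag{7}
$$

The factor $V_{uq}^*$ of Eq. (1) appears automatically. The $b\to c\bar ud$ and $b\to c\bar us$ coefficients are therefore equal without adjustment.

We fix

$$
m_S=100\ {\rm GeV},\quad M=3\ {\rm TeV},\quad\kappa_1=1,\quad\kappa_2=0.8,\quad\lambda_{HS}=0,\quad y_2=-0.016 .
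$$

The $y_i$ are defined at $m_S$. We neglect their QCD running above $m_S$, which would reduce both the required mixing angles and the loop effects.

### A. Scenario 1: $y_1$ and $y_2$

Take $y_1=0.078$ and $y_3=0$, corresponding to $|h_1|=1.3$ and $|h_2|=0.34$. Then $C_R(m_S)=0.092$, and Eq. (3) gives

$$
\delta_{D_s\pi}=-0.17,\quad\delta_{DK}=-0.16,\quad\delta_{D_s^*\pi}=-0.11,\quad\delta_{D^*K}=-0.10 .\tag{8}
$$

These values give the last column of Table I. The sum of squared pulls is 4, compared with 14 for a uniform $-10\%$ shift.

### B. Scenario 2: $y_1$, $y_2$ and $y_3$

If $\bar C_L/\bar C_R=-m_c/m_b$, both shifts in Eq. (3) equal $-\mu_P\bar C_R/(a_1m_b)$. Take $y_1=0.10$ and $y_3=-0.023$, so that $|h_1|=1.7$ and $|h_3|=0.5$. Then

$$
\delta_{D_s\pi}=\delta_{D_s^*\pi}=-0.17,\qquad\delta_{DK}=\delta_{D^*K}=-0.16 .\tag{9}
$$

This is the universal shift required by the data of Ref. [4]. The newer $D^{*+}K^-$ value in Table I disfavors it by about $3\sigma$ and prefers scenario 1. We check both scenarios below, and Table II collects the results.

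### C. Flavor constraints

We define $\lambda_a=V_{as}^*V_{ad}$ and use $\lambda_u\simeq-\lambda_c\simeq0.219$ and $\lambda_t=(-3.2+1.4i)\times10^{-4}$. We also define $L=\ln(M^2/m_S^2)-1=5.8$.

**Meson mixing through one loop.** The $Z$ and Higgs couplings of the light quarks remain flavor diagonal, and $S$ is charged. There is therefore no tree-level mixing. The box with two scalars gives (Appendix B)

$$
\mathcal H=\frac{\big(y_2^2V_{ui}^*V_{uj}+y_3^2V_{ti}^*V_{tj}\big)^2}{128\pi^2m_S^2}\,(\bar d_{Li}\gamma^\mu d_{Lj})^2 .\tag{10}
$$

For kaons the coefficient is $2.5\times10^{-10}\,{\rm TeV}^{-2}$, with imaginary part below $10^{-12}\,{\rm TeV}^{-2}$. The measured $\Delta M_K$ and $\varepsilon_K$ correspond to about $10^{-6}$ and $6\times10^{-9}\,{\rm TeV}^{-2}$, respectively. For $B_{d,s}$ mixing, Eq. (10) is below $10^{-6}$ of the SM amplitude.

Boxes with one $S$ and one $W$ need a factor of $m_u$ or $m_c$ and are at most at the per-mille level. $D$ mixing violates up number, so it needs two down-type mass insertions. Its coefficient is of order $(y_1y_2V_{ub}m_b)^2/(16\pi^2m_S^4)\lesssim10^{-13}\,{\rm TeV}^{-2}$, which is negligible.

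**$\varepsilon_K$.** Because $y_1\gg|y_2|$, two-loop terms proportional to $y_1^2$ matter in the kaon system. Appendix C gives

$$
\frac{\delta\varepsilon_K}{\varepsilon_K}=f_t\,\frac{y_1^2}{32\pi^2}\,\frac{\lambda_c}{{\rm Re}\,\lambda_t}\,\frac{I_S}{S_0(x_t)},\qquad I_S\simeq28.5 .\tag{11}
$$

Here $S_0(x_t)=2.31$, and $f_t\simeq0.75$ is the share of the top–top box in the SM value. The shift is $+12\%$ in scenario 1 and $+20\%$ in scenario 2. With $|\varepsilon_K|_{\rm SM}=2.16(18)\times10^{-3}$ [14], the results lie $1.0\sigma$ and $1.7\sigma$ above the measurement. A smaller $|V_{cb}|$ would improve the agreement.

The same diagrams change $\Delta M_{d,s}$ by a fraction $2(y_1^2/32\pi^2)I_S/S_0(x_t)<10^{-3}$. Thus the constraint that limits the $W'$ of Ref. [4] is absent here.

**$K^+\to\pi^+\nu\bar\nu$.** The rate is proportional to $|\mathcal X|^2$, where $\mathcal X$ is the CKM-weighted sum of top and charm loop functions. Our inputs give $\mathcal X_{\rm SM}=(-7.0+2.1i)\times10^{-4}$ and $\mathcal B_{\rm SM}=8.3\times10^{-11}$. The one-loop $Z$ penguin (Appendix B) and the two-loop term (Appendix C) add

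$$
\delta\mathcal X=\lambda_u\left[\frac{2\pi s_W^2}{\alpha}\,\frac{y_2^2L}{64\pi^2}-\frac{y_1^2}{32\pi^2}I_X\right],\qquad I_X\simeq11 .\tag{12}
$$

This equals $(0.96-0.46)\times10^{-4}$ in scenario 1 and $(0.96-0.76)\times10^{-4}$ in scenario 2. The branching ratios are $7.3\times10^{-11}$ and $7.9\times10^{-11}$, within $1.3\sigma$ of NA62 [15]. The partial cancellation is not essential: the first term alone would leave the rate within $2\sigma$.

**$K\to\pi\pi$.** Exchange of $S$ generates $(y_2^2\lambda_u/m_S^2)(\bar s_Lu_R)(\bar u_Rd_L)$. This has the phase of the SM tree amplitude, so it adds no direct $CP$ violation.

By a Fierz identity, the electroweak penguin operator is $Q_8=-12\sum_qe_q(\bar s_Lq_R)(\bar q_Rd_L)$. The $\Delta I=3/2$ part of our operator is therefore $-Q_8/12$. We use $\langle Q_8\rangle_2=\sqrt3\,\mu_K^2f_\pi B_8$, with $f_\pi=130$ MeV and $B_8\simeq0.76$ [16], and $\mu_K(m_S)\simeq4.3$ GeV. Then

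$$
|\delta\,{\rm Re}A_2|=\frac{y_2^2\lambda_u}{m_S^2}\,\frac{\sqrt3}{12}\,\mu_K^2f_\pi B_8\simeq1.5\times10^{-9}\ {\rm GeV}.\tag{13}
$$

This equals the error of the lattice prediction $(1.50\pm0.15)\times10^{-8}$ GeV [17]. It is half the shift allowed in Ref. [4].

**Charmless and radiative $B$ decays.** The dangerous operator of Sec. III, $(\bar s_Lb_R)(\bar u_Lu_R)$, first arises at one loop. Relative to $C_R$, its coefficient is at most (Appendix B)

$$
\frac{m_S^2L}{8\pi^2v^2}+0.002\simeq0.014 .\tag{14}
$$

The resulting amplitude is below $0.003\,V_{cb}$, or 3% of the SM penguin.

A chirality-flipping $b\to s\gamma$ loop needs $y_3$. The charged-Higgs loop function [18], with charm in place of top, gives

$$
|\delta C_7|=\frac{|y_1y_3|v^2}{2m_S^2}\,\frac{m_c}{m_b}\left|\frac14+\frac13\ln\frac{m_c^2}{m_S^2}\right|\simeq0.005
$$

in scenario 2. The SM value is $|C_7|\simeq0.3$.

**Lifetimes.** The operators in Eq. (1) contain $u_R$, while the SM operators contain $u_L$. For $m_u=0$ they do not interfere with the SM in the partonic width or in the $c$–$u$ cut of $B$ mixing. The inclusive $b\to c\bar uq$ rate thus changes by only about $\bar C_R^2/4\simeq1\%$. A left-handed solution would lower it by about 30%.

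Spectator effects shift $\tau(B^+)/\tau(B_d)$ by $-0.003$ in scenario 1 and $-0.004$ in scenario 2 (Appendix A).

### D. Electroweak and collider constraints

**$Z$ pole.** The mixing changes the right-handed $Z$ couplings by

$$
\delta g_R^b=s_1^2/2,\qquad\delta g_R^u=-s_2^2/2,\qquad\delta g_R^c=-s_3^2/2 .
$$

With $g_L^b=-0.421$ and $g_R^b=0.077$, this gives $\delta R_b=0.14\,\delta g_R^b$. The sign of $\delta g_R^b$ is the one preferred by $A_{FB}^b$ [19]. The hadronic $Z$ width rises by at most $1.1\times10^{-3}$, within the error of $R_\ell$. The weak charge of cesium changes by $-188s_2^2=-0.08$, against an error of 0.4 [20].

The oblique correction is $T=s_1^4M^2/(4\pi s_W^2m_W^2)$ (Appendix B). The scalar loop changes the $h\to\gamma\gamma$ amplitude by about $-0.2\lambda_{HS}$, so a small portal coupling is harmless.

**Pair production and top decays.** LEP requires $m_S\gtrsim95$ GeV for a charged scalar decaying to jets [7]. Equation (6) contains no top quark. The three-body decay $t\to cWS$ of scenario 2 is kinematically closed.

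**Single production.** The scalar is narrow, with $\Gamma_S/m_S=3\sum_iy_i^2/(16\pi)<10^{-3}$, and decays mainly to $c\bar b$. A narrow resonance is produced at a rate proportional to $(2J+1)\Gamma_{\rm in}$ times the parton luminosity. This factor is $3y^2m/(16\pi)$ for $S$, and $3g_q^2m/(4\pi)$ per flavor for the leptophobic $Z'$ used in the searches. The equivalent coupling is therefore

$$
g_q^{\rm eq}\simeq\tfrac12\sqrt{y_2^2+r\,(y_1^2+y_3^2)},\tag{15}
$$

where $r$ is the ratio of heavy-quark to light-quark luminosities. We take $r=0.2$ as a generous estimate, which gives $g_q^{\rm eq}\simeq0.019$ and $0.024$ in the two scenarios.

The most sensitive search, the CMS boosted-dijet analysis, reaches about $g_q=0.03$ at its best point between 50 and 300 GeV [21]. The boosted selection also disfavors a scalar. In the dominant channel $qg\to qX$, the ratio of scalar to vector rates at equal $g_q^{\rm eq}$ is

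$$
\frac{\hat t^2+m^4}{\hat s^2+\hat u^2+2\hat tm^2}\le1,
$$

because the numerator minus the denominator equals $2\hat s\hat u\le0$. The ratio is 0.2 at $90^\circ$ for $\hat s\gg m^2$.

**Vectorlike quarks.** Pair-production limits are below 2 TeV [22]. Single production of $Y$ is excluded up to about 2.4 TeV for a mixing of 0.2 [23]. Here $M=3$ TeV and the mixing is at most 0.1.

**Table II.** Main constraints. Measured values are from Refs. [9,15,20].

| Quantity | Scenario 1 | Scenario 2 | Comparison |
|---|---|---|---|
| $10^3\,\lvert\varepsilon_K\rvert$ | 2.42(20) | 2.59(22) | 2.228(11) |
| $10^{11}\,\mathcal B(K^+\to\pi^+\nu\bar\nu)$ | 7.3 | 7.9 | $9.6^{+1.9}_{-1.8}$ |
| Shift in ${\rm Re}A_2$ | 10% | 10% | lattice error 10% |
| Relative shift in $\Delta M_{d,s}$ | $\lesssim10^{-3}$ | $\lesssim10^{-3}$ | SM error of several % |
| Shift in $\tau(B^+)/\tau(B_d)$ | $-0.003$ | $-0.004$ | data $-$ SM $=-0.010(22)$ |
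| $10^4\,\delta R_b$ | 4 | 7 | data $-$ SM $=5(7)$ |
| $T$ | 0.02 | 0.05 | 0.00(6) |
| $g_q^{\rm eq}$ | $\lesssim0.019$ | $\lesssim0.024$ | best limit about 0.03 |

## V. Discussion

A narrow, weakly coupled mediator can produce the entire $b\to c\bar uq$ deficit while satisfying the constraints examined here. This extends the $-10\%$ of Ref. [4] to $-17\%$. It also shows that the collider exclusions of Refs. [5,7] depend on the mediator being in a nontrivial color or weak representation.

The model can be tested soon. In scenario 1 the fit fixes $|y_1y_2|\simeq0.125\,(m_S/{\rm TeV})^2$. At $2\sigma$, Eq. (11) requires $y_1\lesssim0.11$, and Eq. (12) then requires $|y_2|\lesssim0.024$. The scalar must therefore lie between about 95 and 150 GeV. A boosted search with combined bottom and charm tagging is the direct test. In $B$ decays, the signature is a deficit for $\pi$ and $K$ with none for $K^*$ and $\rho$. An established deficit in the vector modes would need another explanation.

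The analysis has the following limitations.

- The collider statements are comparisons of rates and masses. We have not simulated the searches. In particular, the tagging efficiency for a $c\bar b$ jet and associated $S$ production with a vectorlike quark deserve a dedicated study.
- The new amplitudes use leading-order QCDF and leading-logarithmic running. Higher orders mainly rescale the required $y_1y_2$.
- The two-loop kaon terms omit threshold corrections at $M$, whose size is estimated in Appendix C.
- The flavor texture is radiatively stable but assumed. Keeping $m_S\ll M$ requires tuning $m_S^2$ at the level of a few per mille.

## Appendix A: Renormalization-group evolution and the lifetime ratio

The operator multiplying $C_L$ renormalizes multiplicatively, with anomalous dimension $-16$ in units of $\alpha_s/4\pi$. The operator multiplying $C_R$ is the second member of the basis (crossed scalar, singlet scalar, crossed tensor, singlet tensor). With $\sigma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$, the anomalous dimension matrix is $\gamma=G-16$, where [24]

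$$
G=\begin{pmatrix}18&-6&7/6&1/2\\0&0&1&-1/3\\56&24&10/3&6\\48&-16&0&64/3\end{pmatrix}.
$$

Let $t=\frac3{46}\ln[\alpha_s(m_b)/\alpha_s(m_S)]$. For $\alpha_s=0.225$ and $0.116$, we have $t=0.0432$ and $e^{16t}=2.00$. The coefficients at $m_b$ are $c\equiv e^{16t}C_R(m_S)$ times the second row of $e^{-tG}$.

The second rows of $G^2$ and $G^3$ are $(40,\frac{88}3,\frac{10}3,-\frac{10}9)$ and $(853,-142,87,6.5)$. Summing the exponential series gives

$$
\vec C(m_b)=c\,(0.028,\ 1.029,\ -0.041,\ 0.013).
$$

The tensor operators have no factorizable matrix element, and the crossed scalar has color weight $1/3$. Hence $\bar C_R=1.038\,c$, which is Eq. (4).

In the notation of Ref. [9], where $\sigma_{\mu\nu}$ contains a factor $i$, these coefficients are $(C_7,C_8,C_9,C_{10})=c\,(1.029,\,0.028,\,-0.013,\,0.041)$. Equations (2.14) and (2.22)–(2.35) of that paper give, in vacuum insertion,

$$
\delta\frac{\tau(B^+)}{\tau(B_d)}=N\,(W-1.05\,P),\qquad
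N=\frac{G_F^2m_b^2|V_{cb}V_{ud}|^2(1-\rho)^2f_B^2m_B\tau_{B^+}}{12\pi}\simeq0.05 ,
$$

with $\rho=m_c^2/m_b^2$. The factor 1.05 includes $b\to c\bar us$.

The Pauli-interference term is

$$
P=2\big[-\tfrac34(aC_8+bC_7)+9(aC_{10}+bC_9)\big]-0.26c^2=0.48c-0.26c^2,
$$

where $a=1.02$ and $b=0.13$ are the color-allowed and color-suppressed combinations of the SM coefficients. The weak-exchange term is

$$
W=3\big(\tfrac38\sigma^2+9\sigma\tau+54\tau^2\big)=0.74c^2,
$$

where $\sigma=C_8+C_7/3$ and $\tau=C_{10}+C_9/3$. The two scenarios have $c=0.184$ and $0.236$. The terms containing $C_L$ change the ratio by less than $0.001$.

## Appendix B: One-loop amplitudes

The scalar couples $d_{Lj}$ to the quarks $Y_a$ and $T_a$. The $Y_a$ do not mix and are degenerate, so their loops conserve flavor by CKM unitarity. Exact degeneracy is not needed: a 10% splitting gives a $\Delta S=2$ coefficient of order $(0.1)^2\kappa_1^4\lambda_c^2/(128\pi^2M^2)$, a few percent of $\Delta M_K$.

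Flavor violation therefore comes from the mixing of $T_a$. Let $T_R^0$ and $u_R^0$ be interaction eigenstates, and neglect the light mass. To lowest order in the mixing $s$,

$$
\langle T_R^0\bar T_R^0\rangle-\langle T_R^0\bar T_R^0\rangle_{s=0}=\frac{i\,k\!\!\!/\;s^2M^4}{k^2(k^2-M^2)^2},\qquad
\langle T_R^0\bar u_R^0\rangle=\frac{i\,k\!\!\!/\;sM^2}{k^2(k^2-M^2)} .\tag{B1}
$$

**Box.** We insert the first expression on both fermion lines and set $x=-k^2$. The loop integral is

$$
\int_0^\infty\frac{dx\,M^8}{(x+M^2)^4(x+m_S^2)^2}\simeq\frac1{m_S^2},
$$

with the usual scalar-box prefactor $1/(128\pi^2)$. This gives Eq. (10).

**$Z$ penguin.** On the fields in this loop, the $T_3$ current equals $-\frac12$ times the quark-number current, plus $\frac12\bar u_R^0\gamma^\mu u_R^0$. The quark-number and electromagnetic currents are conserved, so they induce no flavor change at zero momentum transfer.

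Only the last term contributes. With the second expression in Eq. (B1), it gives

$$
\delta g_L^{ij}=\frac{y_2^2V_{ui}^*V_{uj}+y_3^2V_{ti}^*V_{tj}}{64\pi^2}\int_0^\infty\frac{dx\,M^4}{(x+M^2)^2(x+m_S^2)},\tag{B2}
$$

in the convention $g_L=T_3-Qs_W^2$. The integral equals $L$ up to terms of order $m_S^2/M^2$. Using $\delta\mathcal X=(2\pi s_W^2/\alpha)\,\delta g_L^{sd}$ gives the first term of Eq. (12). The $y_3^2$ part is below $0.2\%$ of the SM top loop.

**Charmless operator.** Below $M$, the $y_1$ and $y_2$ vertices are

$$
\frac{\sqrt2y_1}{v}S^+(\bar q_c\tilde H)b_R,\qquad\frac{\sqrt2y_2}{v}S^-(\bar q_uH)u_R .
$$

Contracting $S$ and the charged Goldstone boson gives $(\bar s_Lb_R)(\bar u_Lu_R)$. In Feynman gauge its coefficient has magnitude

$$
\frac{2|y_1y_2|}{16\pi^2v^2}\int_0^\infty\frac{dx\;xM^4}{(x+M^2)^2(x+m_S^2)(x+m_W^2)}\le\frac{|y_1y_2|L}{8\pi^2v^2}.
$$

Dividing by $|y_1y_2|/m_S^2$ gives the first term of Eq. (14). The $S$–$W$ box adds

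$$
\frac{g^2}{32\pi^2}\,\frac{m_S^2\ln(m_S^2/m_W^2)}{m_S^2-m_W^2}\simeq0.002,
$$

together with a tensor term four times smaller.

**$T$ parameter.** We use the formula of Ref. [25], with masses in units of $M$. The pair $(B_c,Y_c)$ has squared masses $1/\cos^2\theta_1$ and 1, and contributes $2\theta_++2\theta_-$. Here the functions of that paper are $\theta_+\simeq\theta_-\simeq s_1^4/3$.

The pairs $(b,Y_c)$ and $(b,B_c)$ contribute $+s_1^2$ and $-s_1^2$, which cancel. Multiplying by $3M^2/(16\pi s_W^2m_W^2)$ gives the value used in Sec. IV D. The contributions of $s_2$ and $s_3$ are below $10^{-3}$.

## Appendix C: Two-loop kaon amplitudes

Below $M$, the $y_1$ vertex is $(\sqrt2y_1/v)(\bar q_c\tilde H)\chi$ with $\chi=S^+b_R$. This composite field is a weak singlet of charge $2/3$. For $m_b=0$, two-body phase space gives its propagator:

$$
\langle\chi\bar\chi\rangle=i\,k\!\!\!/\int_{m_S^2}\frac{dm^2}{32\pi^2}\,\frac{(1-m_S^2/m^2)^2}{k^2-m^2}.
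$$

The $W$ does not couple to $S$ or $b_R$. The $Z$ couples to them only through electric charge, which the Ward identity fixes at zero momentum transfer.

At order $y_1^2$, the two-loop amplitudes are therefore the one-loop amplitudes of a vectorlike singlet up-type quark, integrated over its mass $m$. The squared mixing angle of this quark with $c_L$ is distributed as

$$
ds^2=\frac{y_1^2}{32\pi^2}\Big(1-\frac{m_S^2}{m^2}\Big)^2\frac{dm^2}{m^2},\qquad m_S<m\lesssim M .\tag{C1}
$$

The one-loop results are given in Eqs. (22) and (41)–(43) of Ref. [26]. Let $x=m^2/m_W^2$, and let $X_0$ and $S_0$ be the Inami–Lim functions. To first order in $s^2$, the singlet quark adds

- $s^2\lambda_c\,[X_0(x)-x/8]$ to $\mathcal X$;
- $2s^2\lambda_c\lambda_tS_0(x_t,x)$ to the box term $\lambda_t^2S_0(x_t)$.

For $x_t=4.11$ and $x\gtrsim4$, the functions are given to within about 10% by their large-$x$ forms,

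$$
X_0(x)-\frac x8\simeq\frac38(1+\ln x),\qquad S_0(x_t,x)\simeq\frac{x_t}4\ln x+0.81 .
$$

Smaller $x$ is suppressed by the threshold factor in Eq. (C1).

Put $u=\ln(m^2/m_S^2)$ and $\ell=\ln(M^2/m_S^2)=6.80$. The two integrals needed are

$$
\int_0^\ell du\,(1-e^{-u})^2\simeq\ell-\tfrac32=5.3,
$$

$$
\int_0^\ell du\,(1-e^{-u})^2\ln x\simeq\tfrac{\ell^2}2-\tfrac74+\big(\ell-\tfrac32\big)\ln\tfrac{m_S^2}{m_W^2}=23.7 .
$$

They give

$$
I_X=\tfrac38(5.3+23.7)\simeq11,\qquad I_S=\tfrac{x_t}{4}(23.7)+0.81(5.3)\simeq28.5 .
$$

Equation (11) then follows from ${\rm Im}(\lambda_c\lambda_t)\simeq\lambda_c\,{\rm Im}\lambda_t$ and ${\rm Im}\,\lambda_t^2=2\,{\rm Re}\lambda_t\,{\rm Im}\lambda_t$.

We have not calculated the threshold terms at $M$. Changing the cutoff $M^2$ by a factor $e$ changes $I_X$ and $I_S$ by about 30%. Power counting also allows a term $\delta g_L^{sd}\sim\lambda_cy_1^2h_1^2/(16\pi^2)^2$. With unit coefficient, it would change the $K^+\to\pi^+\nu\bar\nu$ rate by 5% in scenario 1 and 13% in scenario 2, both less than the experimental error.
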